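\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\mt}{\tilde{\mathbf{m}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}

\title{Recovering the twist in an optical fiber\\ by a truncated Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rakesh, Tang and Lacey showed that the twist in a birefringent optical fiber can be reconstructed from the echo of an impulse sent down its faster channel, given a bound on the $L^2$ norm of the twist. We give a short proof of this theorem, using only integration along characteristics and a cut-off. The twist is the uniform limit of one explicit iteration, run on the whole interval at once, and a variant of the iteration needs no a priori bound. We also give a short proof of their stability theorem.
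\end{abstract}

\section{Introduction}

We give an elementary proof that the twist in a birefringent optical fiber can be computed from reflection data recorded at one end of the fiber.

The model is that of Rakesh, Tang and Lacey \cite{RTL}. The fiber occupies $z\ge 0$, its two channels carry waves with speeds $1$ and $c$, where $0<c<1$, and a real function $\beta(z)$ describes how the channels twist about each other. The signal $\M(z,t)$ has four components: $M_1,M_3$ travel to the left with speeds $1,c$, and $M_2,M_4$ travel to the right with speeds $1,c$. An impulse sent into the faster channel generates the solution of
\begin{equation}\label{ibvp}
\M_t=A\M_z+\beta B\M,\quad M_2(0,t)=\delta(t),\quad M_4(0,t)=0,\quad \M|_{t<0}=0,
\end{equation}
where $A$ is the diagonal matrix with entries $(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(1,-1,c,-c)$ and
\[
B=\frac12\begin{bmatrix}
0&0&-1-c&-1+c\\
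0&0&1-c&1+c\\
1+c&-1+c&0&0\\
1-c&-1-c&0&0
\end{bmatrix}.
\]
Note that $B^T=-B$, and that the absolute values of the entries in any row or column of $B$ add up to $1$. Hence $B$ increases neither the Euclidean norm $|\cdot|$ nor the maximum norm $|\cdot|_\infty$ of a vector in $\R^4$.

Fix $Z>0$, let $\dot C^1[0,Z]$ consist of the $\beta\in C^1[0,Z]$ with $\beta(0)=\beta'(0)=0$, and put
\[
Y=\frac{2cZ}{1+c},\qquad \kappa=\frac{2(c+1)}{c-1},\qquad \rho=\frac{(1+c)^2}{(1-c)^2}>1 .
\]
We work on the two triangles
\begin{align*}
\Omega&=\{(z,t): 0\le z\le t\le 2Z-z\},\\
D&=\{(z,t): 0\le z\le Y,\ t\in I_z\}\subset\Omega,\qquad I_z=[z,\,2Z-z/c].
\end{align*}
For $\beta\in\dot C^1[0,Z]$, the solution of (\ref{ibvp}) is $\delta(t-z)[0,1,0,0]^T+H(t-z)\,\m$, where $H$ is the Heaviside function and $\m\in C^1(\Omega)$ solves the characteristic boundary value problem (CBVP)
\begin{subequations}\label{cbvp}
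\begin{gather}
\m_t=A\m_z+\beta B\m\quad\text{in }\Omega,\label{pde}\\
m_2(0,t)=m_4(0,t)=0,\qquad 0\le t\le 2Z,\label{bc}\\
m_1(z,z)=0,\quad \kappa\, m_3(z,z)=\beta(z),\quad m_4(z,z)=\rho\, m_3(z,z),\quad 0\le z\le Z;\label{cc}
\end{gather}
\end{subequations}
see \cite[Theorem 1.1]{RTL}. The inverse problem is to find $\beta$ on $[0,Y]$ from the data
\[
\ba(t):=\m(0,t)=[m_1(0,t),\,0,\,m_3(0,t),\,0]^T,\qquad 0\le t\le 2Z .
\]
The forward problem serves only to define the data. Our proofs apply to any $C^1$ solution of (\ref{cbvp}) and use no result of \cite{RTL}.

We begin with the stability theorem, \cite[Theorem 1.2]{RTL}.

\begin{theorem}[Stability]\label{thm:stab}
Let $\beta,\tilde\beta\in\dot C^1[0,Z]$ have squared $L^2[0,Z]$ norms at most $K$, and let $\ba,\tilde\ba$ be the corresponding data. Then
\[
\|\beta-\tilde\beta\|^2_{L^2[0,Y]}\le C\,\|\ba-\tilde\ba\|^2_{L^2[0,2Z]},
\]
where
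\[
C=\kappa^2\exp\Big(\frac{2\rho}{c}\sqrt{YK}+\frac{2\kappa^2\gamma ZK}{c^2}\Big),\qquad
\gamma=\frac{1+c+(1-c)\rho^2}{\kappa^2}.
\]
\end{theorem}

Our main concern is reconstruction. If the coupling term $\beta B\m$ in (\ref{pde}) were known, one could find $\m$ from $\ba$ by integrating along characteristics, and then read off $\beta$ from (\ref{cc}). This suggests an iteration. Given the data $\ba$ and a continuous $\f:D\to\R^4$, define the continuous function $\bu=S\f$ on $D$ by
\begin{subequations}\label{S}
\begin{align}
u_j(z,t)&=a_j\Big(t+\frac z{\lambda_j}\Big)-\frac1{\lambda_j}\int_0^z f_j\Big(y,\,t+\frac{z-y}{\lambda_j}\Big)\,dy,\qquad j=1,2,3,\label{S123}\\
u_4(z,t)&=\rho\,u_3(\xi,\xi)+\frac1c\int_\xi^z f_4\Big(y,\,t-\frac{z-y}{c}\Big)\,dy,\label{S4}
\end{align}
\end{subequations}
where $\xi=\max\{0,(z-ct)/(1-c)\}\in[0,z]$. Each integral is over a segment joining $(z,t)$ to one of the sides $z=0$, $t=z$ of $D$. Let
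\[
T_L(s)=\max\{-L,\min\{s,L\}\}
\]
be the cut-off at level $L\ge0$. Choose levels $L_n\ge 0$, start from $\bu^0=0$, and for $n=0,1,2,\dots$ compute
\begin{equation}\label{iter}
\beta_n(z)=T_{L_n}\big(\kappa\,u^n_3(z,z)\big),\qquad \bu^{n+1}=S(\beta_nB\bu^n).
\end{equation}
Below, $\|\ba\|_\infty$ is the maximum of $|\ba(t)|_\infty$ over $[0,2Z]$.

\begin{theorem}[Reconstruction]\label{thm:recon}
Let $\beta\in\dot C^1[0,Z]$, and let $\beta_n$ be computed from its data $\ba$ by (\ref{iter}).
\begin{enumerate}
\item[(a)] If $\|\beta\|^2_{L^2[0,Y]}\le K$ and every $L_n$ equals
$L:=|\kappa|\,\rho\,\|\ba\|_\infty\,e^{\rho\sqrt{YK}/c}$, then
\[
\max_{[0,Y]}|\beta_n-\beta|\le L\,\frac{(2\rho LY/c)^n}{n!},\qquad n\ge0 .
\]
\item[(b)] If $L_n=\sqrt n$, then $\beta_n\to\beta$ uniformly on $[0,Y]$.
\end{enumerate}
\end{theorem}

Part (a) gives the main result of Rakesh, Tang and Lacey, \cite[Theorem 1.3]{RTL}: $\beta$ can be reconstructed on $[0,Y]$ from $m_1(0,\cdot)$, $m_3(0,\cdot)$ on $[0,2Z]$ and an upper bound for $\|\beta\|_{L^2[0,Y]}$. Here the convergence is uniform, and the error bound is computable from these same quantities. Part (b) shows that the upper bound can be dispensed with. The proof of Theorem \ref{thm:recon}, in Section \ref{sec:recon}, is independent of Section \ref{sec:stab}.

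Inverse problems for systems with two speeds were studied by Belishev, Blagovestchenskii and Ivanov \cite{BBI} and by Rakesh and Sacks \cite{RS}. For the fiber problem, the only earlier proof we know is the one in \cite{RTL}, which adapts single speed energy methods (see Symes \cite{Sy}). There the iteration is on $\beta$ alone, so each step solves a coupled sideways problem, and it is shown to be an $L^2$ contraction on thin layers. That route requires a $C^1$ theory for the sideways problem, its extension to $L^2$ coefficients through weak solutions, traces and an adjoint problem, and a continuation from layer to layer with a lower bound on the thickness.

None of these steps is needed here. We update $\beta$ and $\m$ together, so each step is a quadrature. We compare the iterates with the true solution, so no fixed point has to be shown to exist. Finally, the cut-off makes the inequality for the error linear, so there are no layers.

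The ingredients have a history. Reducing a one dimensional hyperbolic inverse problem to nonlinear Volterra equations along characteristics is classical; see Romanov \cite{Ro78,Ro87}. In its usual form that method yields a construction on a short interval, together with global uniqueness. Cutting off the coefficient at a known sup norm bound is a step in the globally convergent algorithms of Baudouin, de Buhan and Ervedoza \cite{BBE13,BBE17} and of Ma \cite{Ma}, which rest on Carleman estimates. Expanding cut-offs are used in stochastic approximation to avoid a priori bounds \cite{CZ}. From \cite{RTL} we take the idea of imposing $m_4=\rho m_3$ on $t=z$ as a reflection law, and the two energy identities in Section \ref{sec:stab}. The simplification in that section is that we need only an $L^2(\Omega)$ bound on the solution, not a bound on each vertical segment, which saves one of the two Gronwall arguments.

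\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

Let $\m,\mt$ solve (\ref{cbvp}) for $\beta,\tilde\beta$, and write $\|\bv\|_z^2=\int_{I_z}|\bv(z,t)|^2\,dt$.

We first bound $\mt$. Since $B^T=-B$, (\ref{pde}) gives $(|\mt|^2)_t=(\mt^TA\mt)_z$, and (\ref{bc}) gives $\mt^TA\mt\ge0$ on $z=0$. Hence the energy
$\mathcal E(t)=\int_0^{\min\{t,2Z-t\}}|\mt(z,t)|^2\,dz$ satisfies
\begin{align*}
\mathcal E'(t)&\le\big(\mt^T(I+A)\mt\big)(t,t)=\gamma\,\tilde\beta(t)^2, && 0<t<Z,\\
\mathcal E'(t)&\le-\big(\mt^T(I-A)\mt\big)(2Z-t,t)\le0, && Z<t<2Z,
\end{align*}
where the equality comes from (\ref{cc}). As $\mathcal E(0)=0$, we have $\mathcal E\le\gamma K$, so
\begin{equation}\label{mbound}
\int_0^Y\|\mt\|_z^2\,dz\le\int_0^{2Z}\mathcal E(t)\,dt\le2\gamma ZK .
\end{equation}

Now put $\p=\m-\mt$ and $b=\beta-\tilde\beta$. Then $\p_t-A\p_z=\f:=\beta B\p+bB\mt$, and on $t=z$ we have $p_1=0$, $p_3=b/\kappa$, $p_4=\rho b/\kappa$. From $\lambda_j(p_j^2)_z=(p_j^2)_t-2p_jf_j$ we obtain
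\begin{multline}\label{comp}
\frac{d}{dz}\int_{I_z}p_j^2\,dt=\Big(\frac1{\lambda_j}-\frac1c\Big)p_j^2\Big(z,2Z-\frac zc\Big)\\
-\Big(1+\frac1{\lambda_j}\Big)p_j^2(z,z)-\frac2{\lambda_j}\int_{I_z}p_jf_j\,dt .
\end{multline}
Add these identities with the weights $1,1,1,\rho^{-2}$, and set
\[
J(z)=\int_{I_z}\big(p_1^2+p_2^2+p_3^2+\rho^{-2}p_4^2\big)\,dt .
\]
The first term on the right of (\ref{comp}) is never positive. The second vanishes for $j=1,2$, and for $j=3,4$ it contributes in total
\[
-\Big(1+\frac1c\Big)\frac{b^2}{\kappa^2}-\Big(1-\frac1c\Big)\frac{b^2}{\kappa^2}=-\frac{2b^2}{\kappa^2}.
\]
So, by the Cauchy--Schwarz inequality and $\|\p\|_z\le\rho\sqrt J$,
\[
J'+\frac{2b^2}{\kappa^2}\le\frac2c\sqrt J\,\|\f\|_z
\le\frac{2\rho}c|\beta|\,J+\frac2c|b|\,\|\mt\|_z\sqrt J
\le\frac{b^2}{\kappa^2}+G'J,
\]
where
\[
G(z)=\int_0^z\Big(\frac{2\rho}c|\beta(y)|+\frac{\kappa^2}{c^2}\|\mt\|_y^2\Big)\,dy .
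\]
Thus $e^{-G}b^2\le-\kappa^2(e^{-G}J)'$, and integration over $[0,Y]$ gives
\[
\int_0^Yb^2\,dz\le\kappa^2e^{G(Y)}J(0)=\kappa^2e^{G(Y)}\|\ba-\tilde\ba\|^2_{L^2[0,2Z]}.
\]
By (\ref{mbound}) and $\int_0^Y|\beta|\le\sqrt{YK}$, we have $\kappa^2e^{G(Y)}\le C$. \qed

\section{Proof of Theorem \ref{thm:recon}}\label{sec:recon}

For a continuous $\bv:D\to\R^4$, define the continuous function
\[
[\bv](z)=\max_{t\in I_z}|\bv(z,t)|_\infty,\qquad 0\le z\le Y .
\]
All we need to know about $S$ is in the following lemma, whose verification is in subsection \ref{subsec:lemma}.

\begin{lemma}[Integration along characteristics]\label{lem}
The solution of (\ref{cbvp}) satisfies $\m=S(\beta B\m)$ on $D$. Also $[S0]\le\rho\|\ba\|_\infty$, and for continuous $\f,\g$,
\begin{equation}\label{lip}
[S\f-S\g](z)\le\frac\rho c\int_0^z[\f-\g](y)\,dy,\qquad 0\le z\le Y .
\end{equation}
\end{lemma}

Let $\mu=\max_D|\m|_\infty$ and $E_n=[\bu^n-\m]$. Consider any $n$ for which $L_n\ge|\kappa|\mu$. Since $\beta(z)=\kappa m_3(z,z)$, the cut-off $T_{L_n}$ leaves $\beta$ unchanged on $[0,Y]$. A cut-off does not increase distances, so
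\begin{equation}\label{berr}
|\beta_n(z)-\beta(z)|\le|\kappa|\,E_n(z).
\end{equation}
Next, $|\beta_n|\le L_n$ and
\[
\beta_nB\bu^n-\beta B\m=\beta_nB(\bu^n-\m)+(\beta_n-\beta)B\m ,
\]
so $[\beta_nB\bu^n-\beta B\m]\le(L_n+|\kappa|\mu)E_n\le2L_nE_n$. Lemma \ref{lem} now gives
\begin{equation}\label{key}
E_{n+1}(z)\le\frac{2\rho L_n}{c}\int_0^zE_n(y)\,dy\qquad\text{whenever }L_n\ge|\kappa|\mu .
\end{equation}
Both parts of the theorem follow from (\ref{berr}) and (\ref{key}).

\medskip\noindent
(a) Lemma \ref{lem}, with $\f=\beta B\m$ and $\g=0$, shows that
\[
[\m](z)\le\rho\|\ba\|_\infty+\frac\rho c\int_0^z|\beta(y)|\,[\m](y)\,dy .
\]
Since $\int_0^Y|\beta|\le\sqrt{YK}$, Gronwall's inequality yields $|\kappa|\mu\le L$. Hence (\ref{berr}) and (\ref{key}) hold for every $n$. Starting from $E_0\le\mu$, induction gives
\[
E_n(z)\le\mu\,\frac{(2\rho Lz/c)^n}{n!},
\]
and (a) follows from (\ref{berr}).

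\medskip\noindent
(b) Fix an integer $N\ge1$ with $\sqrt N\ge|\kappa|\mu$, and let $n\ge2N$. Apply (\ref{key}) at the steps $N,\dots,n-1$, where all the levels are at most $\sqrt n$. Using $k!\ge(k/e)^k$ with $k=n-N\ge n/2$, we get
\[
\max E_n\le\frac{(2\rho Y\sqrt n/c)^{n-N}}{(n-N)!}\,\max E_N
\le\Big(\frac{4e\rho Y}{c\sqrt n}\Big)^{n-N}\max E_N .
\]
The right side tends to $0$ as $n\to\infty$, and (b) follows from (\ref{berr}). \qed

\subsection{Proof of Lemma \ref{lem}}\label{subsec:lemma}

Fix $(z,t)\in D$ and put $\f=\beta B\m$. By (\ref{pde}),
\begin{equation}\label{char}
\frac{d}{dy}\,m_j\Big(y,\,t+\frac{z-y}{\lambda_j}\Big)=-\frac1{\lambda_j}\,f_j\Big(y,\,t+\frac{z-y}{\lambda_j}\Big).
\end{equation}
For $j=1,2,3$ we have $0\le t+z/\lambda_j\le2Z$, so by convexity the characteristic stays in $D$ for $0\le y\le z$. Integrating (\ref{char}) over $[0,z]$ shows that $\m$ satisfies (\ref{S123}).

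For $j=4$ we integrate over $[\xi,z]$. If $z\ge ct$, the segment starts at $(\xi,\xi)\in D$, where $m_4=\rho\,m_3(\xi,\xi)$ by (\ref{cc}). If $z<ct$, then $\xi=0$ and the segment starts at $(0,t-z/c)\in D$, where $m_4=0=\rho\,m_3(0,0)$ by (\ref{bc}), (\ref{cc}) and $\beta(0)=0$. In both cases $\m$ satisfies (\ref{S4}). Hence $\m=S(\beta B\m)$.

The bound on $S0$ is immediate from (\ref{S}) and $\rho>1$. Finally, for continuous $\f,\g$, the function $\bv=S\f-S\g$ is given by (\ref{S}) with $\ba$ replaced by $0$ and $\f$ by $\f-\g$. Since $|\lambda_j|\ge c$,
\begin{align*}
|v_j(z,t)|&\le\frac1c\int_0^z[\f-\g]\,dy,\qquad j=1,2,3,\\
|v_4(z,t)|&\le\frac\rho c\int_0^\xi[\f-\g]\,dy+\frac1c\int_\xi^z[\f-\g]\,dy,
\end{align*}
and (\ref{lip}) follows because $\rho>1$. \qed

\end{document}
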